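\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{definition}
\newtheorem{num}{\unskip}[section]
\newtheorem{defi}[num]{Definition}
\newtheorem{rmq}[num]{Remark}
\newtheorem{eg}[num]{Example}
\theoremstyle{plain}
\newtheorem{thm}[num]{Theorem}
\newtheorem{prop}[num]{Proposition}
\newtheorem{lem}[num]{Lemma}
\newtheorem{cor}[num]{Corollary}
\numberwithin{equation}{num}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\ma}{\widetilde{\alpha}}
\newcommand{\vc}{v^{\mathrm{cr}}}
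\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divr}{div}

\title{A valuative bound for the minimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every divisorial valuation centred at a singular point of a
hypersurface gives an upper bound for the minimal exponent, once the order of
the defining function is replaced by its critical order. The infimum of these
bounds is at most twice the minimal exponent, in any dimension. It equals the
minimal exponent for a general member of an ideal generated by products.
We do not decide whether equality always holds.
\end{abstract}

\section{Introduction}

Let $f$ be a nonzero regular function on a smooth complex variety $X$ and $x$ a
singular point of the hypersurface $f=0$. The minimal exponent $\ma_x(f)$ is
the opposite of the largest root of $b_{f,x}(s)/(s+1)$, where $b_{f,x}$ is the
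local Bernstein--Sato polynomial. It refines the log canonical threshold, which
equals $\min\{\ma_x(f),1\}$. Saito showed in \cite{Sai93} that $\ma_x(f)>1$
characterizes rational singularities, and more recently the condition
$\ma_x(f)\geq k+1$ was shown to characterize $k$-Du Bois singularities (see
\cite{MOPW} and \cite{JKSY}).

Much of what is known about the log canonical threshold comes from the formula
\[\lct_x(f)=\inf_v \frac{A(v)}{v(f)},\]
where $v$ runs over the divisorial valuations centred at $x$ and $A(v)$ is the
log discrepancy. The problem of expressing the minimal exponent by discrepancies
goes back to Lichtin \cite{Lic}. Musta\c{t}\u{a} and Popa proved in \cite{MP20a}
that the smallest ratio $A(v)/v(f)$ among the exceptional divisors of a log
resolution is a lower bound, but this number depends on the resolution, as
Koll\'ar pointed out in \cite{Kol}. Chen and Musta\c{t}\u{a} gave in \cite{CM}
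an exact description on a resolution, which involves higher direct images of
sheaves of logarithmic forms. In the other direction, $A(v)/v(f)$ is an upper
bound when $v$ is monomial in some system of coordinates, by work of Chen, Dirks
and Musta\c{t}\u{a} \cite{CDM}. Finally, Budur, Shi and Zuo showed in \cite{BSZ}
that the divisors of the log canonical modification give roots of the
Bernstein--Sato polynomial; their ratios do not exceed~$1$.

Two difficulties appear as soon as $\ma_x(f)>1$. Some valuations then have a
ratio smaller than $\ma_x(f)$, while the monomial ones can miss $\ma_x(f)$ by an
arbitrarily large factor (see example~\ref{quadric}). We deal with both by
attaching to every $v$ an integer $\vc(f)\leq v(f)$, the \emph{critical order}
of $f$, which is read off from the expressions $df=\sum a_j\,db_j$. Our main
result, theorem~\ref{main}, states that
\[\ma_x(f)\;\leq\;\inf_v\frac{A(v)}{\vc(f)}\;\leq\;2\,\ma_x(f).\]
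The first inequality is the new point; the second one follows from a theorem of
Cluckers, Koll\'ar and Musta\c{t}\u{a} \cite{CKM}. This falls short of a
valuative formula for all $f$: we prove that the first inequality is an equality
only for the functions treated in section~\ref{applications}.

The proof has two steps. Using the Hodge filtration, we first show that a
divisor gives an upper bound if a curve of singular points runs into it, away
from the other components of the relative canonical divisor. We then create such
a curve by placing $f$ in a one-parameter family. A ramified base change makes
the contribution of the parameter to the discrepancy as small as we wish.

Section~\ref{prelim} collects the results that we quote. The critical order is
defined in section~\ref{order}, where the main theorem is stated, and the proof
occupies section~\ref{proof}. In section~\ref{applications} we compute the
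minimal exponent of a general member of an ideal generated by products, and we
deduce a condition on the jets of $k$-Du Bois hypersurfaces.

\section{Preliminaries}\label{prelim}

\subsection*{Notations and conventions}

\begin{num}
Throughout, $X$ is a smooth irreducible complex variety of dimension $n$, and
$x$ is a closed point with maximal ideal $\fm\subset\cO_{X,x}$. We replace $X$
by an affine neighbourhood of $x$ whenever convenient. A \emph{system of
coordinates} is a regular system of parameters $x_1,\dots,x_n$ of $\cO_{X,x}$;
the dual derivations are denoted by $\partial_i$. We fix a nonzero regular
function $f\in\fm^2$ and write $Z=\divr(f)$ and
$J_f=(\partial_1f,\dots,\partial_nf)$. The \emph{singular scheme} of $f$ is
defined by the ideal $(f)+J_f$.
\end{num}

\begin{num}\label{lct}
A \emph{valuation} will mean a divisorial valuation centred at $x$. It is of the
form $v=\ord_E$, where $h\colon Y\to X$ is birational, $Y$ is smooth and $E$ is
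a prime divisor with $h(E)=\{x\}$. We put $A(v)=1+\ord_EK_{Y/X}$. For a nonzero
ideal $\fa\subseteq\fm$ we have
\[\lct_x(\fa)=\inf_v \frac{A(v)}{v(\fa)}.\]
Indeed, let $E$ compute $\lct_x(\fa)$ on a log resolution of $\fa\fm$. If $E$
does not lie over $x$, it meets a divisor $E'$ that does, and the monomial
valuations with weights $(k,1)$ along $(E,E')$ approach the threshold as
$k\to\infty$.
\end{num}

\subsection*{Minimal exponents}

\begin{num}\label{facts}
The number $\ma_x(f)$ is positive and rational. We will use the following
properties.
\begin{enumerate}
\item We have $\lct_x(f)=\min\{\ma_x(f),1\}$ (see \cite{Kol}).
\item If $H$ is a smooth subvariety through $x$ and $f|_H\neq0$, then
$\ma_x(f|_H)\leq\ma_x(f)$ (see \cite[theorem~E]{MP20a}).
\item Assume that $Z$ is reduced. Consider a log resolution of $(X,Z)$ that is
an isomorphism over $X\setminus Z$ and on which the strict transform of $Z$ is
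smooth. Then $\ma_x(f)$ is at least the minimum of $A(\ord_E)/\ord_E(f)$ over
the exceptional divisors $E$ (see \cite[corollary~D]{MP20a}).
\item We have $\ma_x(f)\geq\lct_x\bigl((f)+J_f^2\bigr)$ (see \cite{CKM}).
\item The minimal exponent is additive for sums of functions in separate
variables (see \cite{Sai94}).
\end{enumerate}
\end{num}

\subsection*{The Hodge filtration}

\begin{num}\label{hodge}
Let $g$ be a nonzero regular function on a smooth variety $Y$, let $\alpha$ be a
positive rational number and let $G$ be the reduced divisor of $g$. The left
$\cD_Y$-module $\cM(g^{-\alpha})=\cO_Y[1/g]\,g^{-\alpha}$ is a direct summand of
the $\cD_Y$-module underlying a mixed Hodge module, from which it inherits a
filtration. The Hodge ideals of $D=\alpha\divr(g)$ are defined in \cite{MP19} by
\[F_k\cM(g^{-\alpha})=I_k(D)\cdot\cO_Y(kG)\,g^{-\alpha}\qquad(k\geq0),\]
and $F_k=0$ for $k<0$. They enjoy the following properties.
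\begin{enumerate}
\item If $E$ is a smooth divisor and $a>0$, then
$I_k(aE)=\cO_Y\bigl((1-\lceil a\rceil)E\bigr)$ for every $k$ (see \cite{MP19}).
\item If the supports $G_1,G_2$ of two effective $\Q$-divisors $D_1,D_2$ have no
common component, the subadditivity theorem of \cite{MP19} gives
\[I_k(D_1+D_2)\subseteq\sum_{i+j=k}I_i(D_1)\,I_j(D_2)\,\cO_Y(-jG_1-iG_2).\]
\item If $\divr(g)$ is reduced and $0<\alpha\leq1$, then $I_k(D)$ is trivial at
a point $y\in G$ if and only if $k+\alpha\leq\ma_y(g)$ (see
\cite[corollary~C]{MP20a}).
\end{enumerate}
\end{num}

\begin{num}\label{directImage}
Let $h\colon Y\to X$ be a projective birational morphism, with $Y$ smooth, that
is an isomorphism over $X\setminus Z$. Put $g=f\circ h$ and consider the right
$\cD$-modules
\[M_X=\omega_X\otimes\cM(f^{-\alpha})\quad\text{and}\quad
M_Y=\omega_Y\otimes\cM(g^{-\alpha}).\]
As $X$ and $Y$ have the same dimension, we filter them by $\omega\otimes F_k$,
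with no shift. Both are direct images of the same object on $X\setminus Z$, so
that $(M_X,F)$ is the filtered direct image of $(M_Y,F)$ under $h$ (see
\cite{Sai90} and \cite{MP19}). This is the basis of the birational study of
Hodge ideals in \cite{MP19}. We only need the following consequence.
\end{num}

\begin{lem}\label{stalk}
In the setting of \ref{directImage}, let $y\in h^{-1}(x)$ and
$\sigma\in(F_pM_X)_x$. Near $y$ and away from $h^{-1}(Z)$, the section $\sigma$
is a finite sum of sections $m\cdot P$, where $m\in(F_{p-j}M_Y)_y$ and
$P\in\cD_{X,x}$ has order at most $j$, for some $0\leq j\leq p$.
\end{lem}

\begin{proof}
The filtered direct image is computed by the relative Spencer complex. Its
$p$th filtered piece $K$ is a complex of sheaves on $Y$ placed in degrees
$-n,\dots,0$, with
\[K^0=\sum_j F_{p-j}M_Y\otimes_{h^{-1}\cO_X}h^{-1}F_j\cD_X,\]
and $F_pM_X$ is the image of $R^0h_*K$. Let $\iota$ be the inclusion of
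$Y\setminus h^{-1}(Z)$ in $Y$. The rule $m\otimes P\mapsto m\cdot P$ defines a
morphism of complexes $\varepsilon\colon K\to\iota_*\iota^*M_Y$. The map
$R^0h_*K\to M_X$ is induced by $\varepsilon$, because this holds over
$X\setminus Z$ and $M_X$ has no $f$-torsion.

Lift $\sigma$ to a germ of $R^0h_*K$. This class has an image in the stalk at
$y$ of $\mathcal{H}^0(K)$, which is a quotient of $K^0_y$. We obtain the desired
expression by applying $\varepsilon$ to a representative in $K^0_y$.
\end{proof}

\section{The critical order of a function}\label{order}

\subsection*{Definition and first properties}

\begin{defi}
Let $v$ be a valuation. The \emph{critical order} of $f$ along $v$ is
\[\vc(f)=\sup\ \min_j\bigl(v(a_j)+v(b_j)\bigr),\]
where the supremum is taken over all finite expressions
\begin{equation}\label{expression}
df=\sum_j a_j\,db_j\qquad\text{with }b_j\in\fm,\quad a_j\in\C(X),\quad v(a_j)>0.
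\end{equation}
We set
\[\beta_x(f)=\inf_v\frac{A(v)}{\vc(f)}.\]
\end{defi}

The $a_j$ are allowed to have poles through $x$. The condition $v(a_j)>0$
excludes the trivial expression $df=1\cdot df$.

\begin{defi}
A nonzero ideal of $\cO_{X,x}$ is \emph{generated by products} if it has
generators of the form $a_ib_i$ with $a_i,b_i\in\fm$.
\end{defi}

Examples are monomial ideals contained in $\fm^2$, products of two nonzero
proper ideals, and sums of such ideals.

\begin{prop}\label{properties}
Let $v$ be a valuation.
\begin{enumerate}
\item For every system of coordinates,
$\min_i v(x_i\partial_if)\leq\vc(f)\leq v(f)$. In particular, the supremum
defining $\vc(f)$ is attained.
\item If $v$ is monomial in some system of coordinates, then $\vc(f)=v(f)$.
\item If $f$ belongs to an ideal $\fd$ generated by products, then
$\vc(f)\geq v(\fd)$.
\item Assume that there are $g_1,\dots,g_n\in\fm$, with $v(g_i)<v(f)$, whose
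initial forms in the graded ring of $v$ are algebraically independent over $\C$.
Then $\vc(f)=v(f)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $v=\ord_E$ and choose local coordinates $z,y_2,\dots,y_n$ at a general
point of $E$, with $E=\divr(z)$.

1.\ Since $f\in\fm^2$, the expression $df=\sum\partial_if\,dx_i$ is of the form
\eqref{expression}. This gives the first inequality. The derivation
$\theta=z\,\partial/\partial z$ satisfies $v(\theta b)=v(b)$ for every
$b\in\fm$. Contracting \eqref{expression} with $\theta$, we get
$v(f)\geq\min_j(v(a_j)+v(b_j))$.

2.\ In this case $v(x_i\partial_if)\geq v(f)$, so that 1.\ applies.

3.\ Write $f=\sum c_ia_ib_i$ with $c_i\in\cO_{X,x}$. Then
$df=\sum c_ia_i\,db_i+\sum b_i\,d(c_ia_i)$.

4.\ The initial form of $g_i$ is $z^{v(g_i)}G_i$ for some $G_i\in\C(E)$. By the
Jacobian criterion, the forms $dg_i/g_i$ are a basis of $\Omega^1_Y(\log E)$ at
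the generic point of $E$. Hence $df/f=\sum c_i\,dg_i/g_i$ with $v(c_i)\geq0$,
and we take $a_i=c_if/g_i$ and $b_i=g_i$.
\end{proof}

\subsection*{Main theorem}

\begin{thm}\label{main}
We have
\[\ma_x(f)\leq\beta_x(f)\leq2\,\ma_x(f).\]
\end{thm}

The proof is given in \ref{proofMain}. By \ref{properties}(2), the first
inequality contains the bound of \cite{CDM} for monomial valuations. The other
parts of \ref{properties}, together with \ref{lct}, give the following.

\begin{cor}\label{bounds}\leavevmode
\begin{enumerate}
\item For every system of coordinates,
$\ma_x(f)\leq\lct_x(x_1\partial_1f,\dots,x_n\partial_nf)\leq\lct_x(\fm J_f)$.
\item If $f$ belongs to an ideal $\fd$ generated by products, then
$\ma_x(f)\leq\beta_x(f)\leq\lct_x(\fd)$.
\item If $v$ satisfies the assumption of \ref{properties}(4), then
$\ma_x(f)\leq A(v)/v(f)$.
\end{enumerate}
\end{cor}

\section{Proof of the theorem}\label{proof}

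\subsection*{Curves of singular points}

\begin{num}\label{chart}
We consider a birational morphism $h\colon U\to X$ with $U$ smooth, a closed
point $y\in h^{-1}(x)$, and a function $z$ that is part of a regular system of
parameters at $y$. We assume that there are integers $A,N\geq1$ such that, in
$\cO_{U,y}$,
\begin{itemize}
\item the Jacobian of $h$ is the product of $z^{A-1}$ and a unit;
\item $z^N$ divides $f\circ h$.
\end{itemize}
We write $E=\divr(z)$. The morphism $h$ is not assumed to be proper, and no
condition is imposed on the strict transform of $Z$.
\end{num}

\begin{lem}\label{compactify}
After shrinking $X$ around $x$ and $U$ around $y$, the morphism $h$ factors as
an open immersion $U\to Y$ followed by a morphism $Y\to X$ as in
\ref{directImage}.
\end{lem}

\begin{proof}
We may assume that $X$ and $U$ are affine, that $E$ is irreducible and that $h$
is \'etale on $U\setminus E$. Write $\cO(U)=\cO(X)[g_1/g_0,\dots,g_r/g_0]$,
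where $g_0,\dots,g_r$ have no common factor in the factorial ring $\cO_{X,x}$.
Shrinking $X$, and replacing $U$ by the inverse image, we arrange that the $g_i$
are regular and that their common zero locus has codimension at least two.

All the $g_i$ vanish along every component of the divisor of $g_0$ on $U$. Such
a component is therefore contracted by $h$, so it can only be $E$. Hence
$f^k/g_0\in\cO(U)$ for some $k\geq1$. The blow-up of $X$ along
$(g_0,\dots,g_r,f^k)$ is an isomorphism over $X\setminus Z$, and its chart
associated with $g_0$ is $U$. We take for $Y$ a projective resolution of this
blow-up that is an isomorphism over its smooth locus.
\end{proof}

\begin{prop}\label{curve}
In the setting of \ref{chart}, assume that $y$ lies on an irreducible curve
$C\not\subseteq E$ that is mapped by $h$ into the singular locus of $f$. Then
$\ma_x(f)\leq A/N$.
\end{prop}

\begin{proof}
Increasing $N$, we may write $g=f\circ h=z^Nu$ with $u$ not divisible by $z$. If
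$\ma_x(f)\leq1$, then $\ma_x(f)=\lct_x(f)\leq A/N$. We therefore assume that
$\ma_x(f)>1$. Then $\lct_x(f)=1$, so that $Z$ is reduced near $x$. As $h$ is
\'etale outside $E$, the divisor of $u$ is reduced near $y$ as well. We embed
$U$ in a variety $Y$ as in \ref{compactify}.

Write $\ma_x(f)=p+\alpha$, with $p$ an integer and $0<\alpha\leq1$, and put
$\omega=dx_1\wedge\dots\wedge dx_n$. By \ref{hodge}(3), the section
\[\sigma=f^{-p-\alpha}\,\omega\]
belongs to $(F_pM_X)_x$. We expand it as in \ref{stalk} and examine the terms
$m\cdot P$. Set
\[B=\cO_{U,y}[1/z]\quad\text{and}\quad\fj=\bigl((f)+J_f\bigr)B.\]
Note that $u\in\fj$ and that the derivations $\partial_i$ act on $B$.

\smallskip
\emph{Terms with $j\geq1$.} We have $m\in B\,f^{-p+j-\alpha}\omega$. The right
action of $\partial_i$ is given by
$(\varphi\,\omega)\cdot\partial_i=-(\partial_i\varphi)\,\omega$, and for every
exponent $s$, both $Bf^s$ and $\partial_i(Bf^s)$ are contained in
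$\fj f^{s-1}$. An operator of order at most $j$ thus maps $Bf^s\omega$ into
$\fj f^{s-j}\omega$. Hence $m\cdot P\in\fj\,\sigma$.

\smallskip
\emph{Terms with $j=0$.} Here $P$ is a function, so that
$m\cdot P\in(F_pM_Y)_y$. We apply \ref{hodge}(1) and (2) to $D_1=\alpha NE$ and
$D_2=\alpha\divr(u)$, and find
\[F_p\cM(g^{-\alpha})_y\subseteq
z^{\lceil\alpha N\rceil-1}\,(z,u)^p\,(zu)^{-p}\,g^{-\alpha}.\]
The module $\omega_{Y,y}$ is generated by $z^{1-A}\omega$, and
$g^{-\alpha}\omega=z^{pN}u^p\sigma$. Since $(z,u)^p\subseteq(z^p,u)$, we obtain
\[m\cdot P\in\bigl(z^{c}\,\cO_{U,y}+\fj\bigr)\,\sigma,
\qquad\text{where }c=pN+\lceil\alpha N\rceil-A.\]

Adding up all the terms and dividing by $\sigma$, we get
$1\in z^c\,\cO_{U,y}+\fj$. The ring $B$ maps to the function field of $C$,
because $C\not\subseteq E$, and $\fj$ is sent to zero. Hence
$1\in z^c\,\cO_{C,y}$. As $z$ vanishes at $y$, this forces $c\leq0$, and
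therefore $(p+\alpha)N\leq A$.
\end{proof}

\subsection*{Creating a curve of singular points}

\begin{num}\label{family}
Let $v=\ord_E$ be a valuation, where $E$ lies on $h\colon Y\to X$, and put
$A=A(v)$ and $N=\vc(f)$. We fix an expression \eqref{expression} with
$v(a_j)+v(b_j)\geq N$ for every $j$, and shrink $X$ so that the $b_j$ are
regular.

Let $y$ be a general closed point of $E$. Shrinking $Y$ around $y$, we can
assume that $E=\divr(z)$ for a smooth function $z\colon Y\to\A^1$, that the
Jacobian of $h$ is $z^{A-1}$ times a unit, and that each $a_j$ is regular and
divisible by $z^{v(a_j)}$. We choose a smooth curve $C\subseteq Y$ that meets
$E$ transversally at $y$ and nowhere else.

Let $e$ be a positive integer. We denote by $T$ a smooth irreducible open
neighbourhood of the point $0=(y,0)$ in the curve
\[\bigl\{(q,\tau)\in C\times\A^1\bigm| z(q)=\tau^e\bigr\}.\]
The function $\tau$ is a uniformizer of $T$ at $0$. Let $\gamma\colon T\to Y$ be
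the projection and $\bar\gamma=h\circ\gamma$. We define a regular function on
$X\times T$ by
\[F(\xi,t)=f(\xi)-f(\bar\gamma(t))
-\sum_j a_j(\gamma(t))\,\bigl(b_j(\xi)-b_j(\bar\gamma(t))\bigr).\]
\end{num}

\begin{lem}\label{unfolding}
The restriction of $F$ to $X\times\{0\}$ is $f$, the point $(x,0)$ is a singular
point of $F$, and
\[\ma_{(x,0)}(F)\leq\frac{eA+1}{eN}.\]
\end{lem}

\begin{proof}
The first assertion holds because $f(x)=0$ and every $a_j$ vanishes at $y$.

For $t\neq0$ the morphism $h$ is \'etale at $\gamma(t)$, so that
\eqref{expression} gives $df=\sum a_j(\gamma(t))\,db_j$ at the point
$\bar\gamma(t)$. Thus the differential of $F$ in the direction of $X$ vanishes
along the graph $\Gamma$ of $\bar\gamma$. Since $F$ is zero on $\Gamma$, which
is a section of $X\times T\to T$, the full differential vanishes there too.
Hence $\Gamma$ lies in the singular locus of $F$, and it contains $(x,0)$.

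Consider now
\[U=\bigl\{(q,t,\zeta)\in Y\times T\times\A^1\bigm| z(q)=\tau(t)^e\,\zeta\bigr\}.\]
This is a smooth variety, birational to $X\times T$. If $z,y_2,\dots,y_n$ are
coordinates on $Y$ at $y$, then $\zeta-1,y_2,\dots,y_n,\tau$ are coordinates on
$U$ at $y'=(y,0,1)$. Up to units at $y'$, the Jacobian of $U\to Y\times T$ is
$\tau^e$, and that of $Y\times T\to X\times T$ is $z^{A-1}=\tau^{e(A-1)}$. The
Jacobian of $U\to X\times T$ is therefore $\tau^{eA}$ times a unit.

On $U$, the functions $f$ and $f\circ\bar\gamma$ are divisible by
$\tau^{e\,v(f)}$, the functions $b_j$ and $b_j\circ\bar\gamma$ by
$\tau^{e\,v(b_j)}$, and $a_j\circ\gamma$ by $\tau^{e\,v(a_j)}$. As $v(f)\geq N$
by \ref{properties}(1), we see that $\tau^{eN}$ divides $F$.

Finally, the curve $t\mapsto(\gamma(t),t,1)$ passes through $y'$, is not
contained in $\divr(\tau)$, and maps onto $\Gamma$. We conclude by applying
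\ref{curve} to $F$.
\end{proof}

\begin{num}\label{proofMain}\emph{Proof of theorem~\ref{main}.}
Let $v$ be a valuation. By \ref{facts}(2) and \ref{unfolding}, we have for every
$e\geq1$
\[\ma_x(f)\leq\ma_{(x,0)}(F)\leq\frac{eA(v)+1}{e\,\vc(f)}.\]
Letting $e$ tend to infinity, we get $\ma_x(f)\leq A(v)/\vc(f)$. This is the
first inequality.

On the other hand, $\vc(f)\geq v(J_f)$ by \ref{properties}(1). Hence \ref{lct}
and \ref{facts}(4) give
\[\beta_x(f)\leq\lct_x(J_f)=2\lct_x(J_f^2)
\leq2\lct_x\bigl((f)+J_f^2\bigr)\leq2\,\ma_x(f),\]
which is the second one.\qed
\end{num}

\section{Applications}\label{applications}

\subsection*{General members of an ideal}

The minimal exponent of a general member of an ideal was studied by
Musta\c{t}\u{a} and Popa in \cite{MP20b}. It may be strictly larger than the log
canonical threshold of the ideal, as the principal ideal of a rational
singularity shows. This does not happen for ideals generated by products. The
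lower bound in the next statement is a direct consequence of their work; our
contribution is the upper bound.

\begin{thm}\label{general}
Let $\fd=(d_1,\dots,d_r)$ be an ideal generated by products and
$f=\sum c_id_i$, where $(c_1,\dots,c_r)\in\C^r$ is general. Then
\[\ma_x(f)=\beta_x(f)=\lct_x(\fd).\]
\end{thm}

\begin{proof}
Put $c=\lct_x(\fd)$. By \ref{bounds}(2), it suffices to show that
$\ma_x(f)\geq c$. Let $h\colon Y\to X$ be a log resolution of $\fd$ that is an
isomorphism outside the zero locus of $\fd$, and write
$\fd\cO_Y=\cO_Y(-\sum N_iE_i)$. Shrinking $X$, we may assume that every $h(E_i)$
contains $x$, so that $c=\min_iA(\ord_{E_i})/N_i$. By Bertini's theorem,
\[\divr(f\circ h)=H+\sum N_iE_i,\]
where $H$ is smooth, possibly empty, and $H+\sum E_i$ is a reduced divisor with
strict normal crossings. In particular $\lct_x(f)\geq\min\{c,1\}$, which settles
the case $c\leq1$ by \ref{facts}(1).

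If $c>1$, then every $E_i$ has log discrepancy greater than $1$ and is therefore
exceptional. Thus $Z$ is reduced, its strict transform is $H$, and
\ref{facts}(3) gives $\ma_x(f)\geq c$.
\end{proof}

\begin{cor}
If $\fa,\fb\subseteq\fm$ are nonzero ideals, a general member of $\fa\fb$ has
minimal exponent $\lct_x(\fa\fb)$. In particular, $\lct_x(\fa)/2$ is the minimal
exponent of a function on a neighbourhood of $x$ in $X$.
\end{cor}

\begin{eg}\label{quadric}
Let $q$ be a nondegenerate quadratic form in $n\geq3$ variables and $b\geq5$ an
integer. The ideal $\fd=(q^2)+\fm^b$ is generated by products. On the blow-up of
the origin it becomes $z^4(u^2,z^{b-4})$, where $z$ defines the exceptional
divisor and $u$ the strict transform of $q$. Consequently
\[\lct_0(\fd)=\min_{w\geq0}\frac{n+w}{\min\{4+2w,\,b\}}=\frac12+\frac{n-2}{b}.\]
By \ref{general}, this number is the minimal exponent of $f=q^2+g$, for a
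general form $g$ of degree $b$.

Let now $v$ be monomial with weights $w_1,\dots,w_n$ in an arbitrary system of
coordinates. The quartic part of $f$ in these coordinates is the square of a
nondegenerate quadratic form $q'$, so that $v(f)\leq2v(q')$. As the determinant
of $q'$ is nonzero, there is a permutation $\pi$ such that all the monomials
$x_ix_{\pi(i)}$ occur in $q'$. Hence $n\,v(q')\leq2\sum w_i=2A(v)$, and
$A(v)/v(f)\geq n/4$. For $n\geq7$ and $b=n-2$, we have $\ma_0(f)=3/2$, whereas
no monomial valuation gives a bound below $n/4$.
\end{eg}

\begin{prop}
If the equality $\ma=\beta$ holds for $(X_1,x_1,f_1)$ and $(X_2,x_2,f_2)$, then
it holds for the function $f_1+f_2$ on $X_1\times X_2$ at $(x_1,x_2)$.
\end{prop}

\begin{proof}
Let $v_i=\ord_{E_i}$ be a valuation on $X_i$, with $E_i\subset Y_i$, and put
$N_i=\vc_i(f_i)$. Let $v$ be the monomial valuation on $Y_1\times Y_2$ with
weights $(N_2,N_1)$ along $(E_1\times Y_2,\,Y_1\times E_2)$. It is a multiple of
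a divisorial valuation centred at $(x_1,x_2)$, and
$A(v)=N_2A(v_1)+N_1A(v_2)$. Adding optimal expressions for $df_1$ and $df_2$, we
get $\vc(f_1+f_2)\geq N_1N_2$. Hence $\beta$ is subadditive, and we conclude by
\ref{facts}(5) and \ref{main}.
\end{proof}

\begin{rmq}
The equality $\ma_x(f)=\beta_x(f)$ also holds whenever $\ma_x(f)$ is the infimum
of the ratios of monomial valuations, by \ref{properties}(2). This is the case
for isolated singularities that are convenient and nondegenerate with respect to
their Newton polyhedron (see \cite{Sai88}). We know of no function for which the
equality fails, but we have no proof of it in general.
\end{rmq}

\subsection*{Jets of the singular scheme}

\begin{num}
Let $\Sigma$ be the singular scheme of $f$ and $\mathcal{L}_m(\Sigma)$ its
scheme of $m$-jets. By Musta\c{t}\u{a}'s theorem \cite{Mus}, the log canonical
threshold of $(X,\Sigma)$ is at least $c$ if and only if
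$\dim\mathcal{L}_m(\Sigma)\leq(m+1)(n-c)$ for every $m\geq0$. Recall also that a
reduced hypersurface is $k$-Du Bois if and only if its minimal exponent is at
least $k+1$ at every singular point (see \cite{MOPW} and \cite{JKSY}).
\end{num}

\begin{cor}
Assume that $Z$ is reduced and $k$-Du Bois. Then for every $m\geq0$
\[\dim\mathcal{L}_m(\Sigma)\leq(m+1)(n-k-1).\]
\end{cor}

\begin{proof}
At every point $x\in\Sigma$ we have
$\lct_x\bigl((f)+J_f\bigr)\geq\lct_x(\fm J_f)\geq\ma_x(f)\geq k+1$, by
\ref{bounds}(1).
\end{proof}

\begin{rmq}
Since $\bigl((f)+J_f\bigr)^2\subseteq(f)+J_f^2$, it follows from
\ref{facts}(4) that the stronger inequalities
$\dim\mathcal{L}_m(\Sigma)\leq(m+1)(n-2k-2)$, for all $m\geq0$, are sufficient
for $Z$ to be $k$-Du Bois.
\end{rmq}

\end{document}
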